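\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{informaltheorem}{Informal Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Half of the Second-Best Gains from Trade\\ via Two Short Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brustle, Cai, Wu and Zhao proved that, in a double auction with independent types and any downward-closed feasibility constraint, the better of two simple mechanisms obtains half of the second-best Gains from Trade (GFT). We give a self-contained proof of this theorem, including its incentive and budget guarantees. The proof rests on two lemmas of a few lines each, one about a single agent and one about a maximum weight matching. It needs no linear program, no payment identity and no unironed virtual values, and it never tracks an agent's partner as her report changes. An appendix extends the result from finite supports to all distributions with finite mean.
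\end{abstract}

\section{Introduction}

In an ordinary auction the designer holds the goods, and only the buyers have private information. In a two-sided market the goods belong to sellers with private costs, who must be paid out of what the buyers pay in. The efficiency of such a market is measured by its \emph{Gains from Trade (GFT)}: the value of the buyers who trade, less the cost of the sellers who trade. Myerson and Satterthwaite~\cite{MS83} showed that a mechanism that is Individually Rational (IR), Bayesian Incentive Compatible (BIC) and budget-balanced must in general forgo some profitable trades. The best mechanism with these properties, called the \emph{second-best}, is complicated even with one agent on each side.

Brustle, Cai, Wu and Zhao~\cite{BCWZ17} found two simple mechanisms, one of which always recovers half of the second-best GFT. Their analysis extends the duality framework of Cai, Devanur and Weinberg~\cite{CDW16} to two-sided markets. The two mechanisms have since become standard, and our aim is to make their analysis as short as their description.

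\subsection{Our Results and Techniques}

The mechanisms of~\cite{BCWZ17} are as follows. Here $\tilde\varphi_i$ is the ironed virtual value of buyer $i$ and $\tilde\tau_j$ is the ironed virtual cost of seller $j$.
\begin{itemize}
\item \textbf{Generalized Seller-Offering Mechanism (GSOM)}: choose a feasible matching that maximizes the sum of $\tilde\varphi_i(b_i)-s_j$ over its pairs, and use threshold payments.
\item \textbf{Generalized Buyer-Offering Mechanism (GBOM)}: do the same with $b_i-\tilde\tau_j(s_j)$.
\end{itemize}

\begin{informaltheorem}[\cite{BCWZ17}]
For any independent distributions and any downward-closed constraint, GSOM and GBOM are IR, Dominant Strategy Incentive Compatible (DSIC), and run no deficit in expectation. The better one obtains half of the second-best GFT. The same GFT is obtained by an IR, BIC mechanism whose budget balances exactly at every profile. In bilateral trade, it suffices to let one of the two agents make a take-it-or-leave-it offer.
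\end{informaltheorem}

We keep the outline of~\cite{BCWZ17}, which is to add the budget surplus to the GFT and split the sum between the objectives of the two mechanisms. What we simplify is the work needed to carry it out. The shortest route we know in the literature is that of Liu, Qin and Wang~\cite[Lemma~D.2]{LQW26}. It avoids dual flows, but relies on three pieces of groundwork: the payment identity for unironed virtual values, an ironing argument that compares these with the ironed ones, and the implementation lemma of~\cite{BCWZ17}. That lemma in turn shows that an agent keeps her partner when her report improves, and then balances the budget for each buyer--seller pair. Our proof differs in three ways.
\begin{enumerate}
\item One telescoping sum goes directly from the incentive constraints to the concave hull that defines the mechanisms (Lemma~\ref{lem:agent}). It replaces both the payment identity and the ironing argument.
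\item One formula for an agent's critical score gives truthfulness and the budget inequality together (Lemma~\ref{lem:critical}). It replaces the stability of partners and the pairwise accounting, and needs no fixed order for breaking ties.
\item Sellers are treated as buyers with negative values, so each step is done once for both sides and both mechanisms.
\end{enumerate}
Sections~\ref{sec:bound} and~\ref{sec:double} contain the entire analysis of GSOM and GBOM. They use no outside result.

\subsection{More Related Work}

The tools we use are classical. Lemma~\ref{lem:agent} is a form of Myerson's lemma~\cite{Mye81}, whose finite-support version is due to Elkind~\cite{Elk07}. Its proof uses the familiar view of a truthful rule as a lottery over prices, and the revenue curves of Bulow and Roberts~\cite{BR89}. The critical score in Lemma~\ref{lem:critical} is the Clarke pivot payment~\cite{Cla71} in the market of scores. The comparison of a threshold with the partner's virtual value appears in~\cite{BCWZ17,LQW26}. Section~\ref{sec:sbb} uses the balancing argument of B\"orgers and Norman~\cite{BN09}.

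Cai, Goldner, Ma and Zhao~\cite{CGMZ21} bound the second-best GFT by the sum of two optimal one-sided profits, and Jo~\cite{Jo26} derives such a bound in bilateral trade from the Lagrangian at multiplier one. A separate line of work compares offering mechanisms with the first-best GFT. Deng, Mao, Sivan and Wang~\cite{DMSW22} gave the first constant for arbitrary distributions in bilateral trade, and Babaioff, Rubinstein, Tan and Wang~\cite{BRTW26} did so in matching markets. Bei, Wu and Zhou~\cite{BWZ26} showed that the tight constant for the equal mixture of GSOM and GBOM is $1/e$. Their theorem does not imply the factor $1/2$ proved here, and it takes the incentive and budget guarantees from~\cite{BCWZ17}.

\section{Preliminaries}\label{sec:prelim}

\heading{Double Auction Settings}
There are finite nonempty sets $B$ of buyers and $S$ of sellers. Each buyer wants one item, each seller owns one, and the items are identical. The feasibility constraint $\F$ is a nonempty family of matchings between $B$ and $S$ that is closed under deleting pairs. The \emph{type} $t_a$ of agent $a$ is her value $b_a$ if she is a buyer, and \emph{minus} her cost $s_a$ if she is a seller. Types are independent, and $T_a$ is the support of $t_a$.

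\heading{Mechanisms and Budget Balance}
A mechanism maps the reported types to a possibly random matching in $\F$ and to payments. Let $x_a$ be the probability that $a$ is matched, and let $p_a$ be what she pays, which is negative if she receives money. On either side her utility is $t_ax_a-p_a$. A mechanism is BIC if truthful reporting maximizes the expected utility of every type when the others are truthful, and IR if that expected utility is nonnegative. It is DSIC and ex-post IR if the same two conditions hold for all fixed reports of the others. It is \emph{ex-ante Weakly Budget-Balanced (ex-ante WBB)} if $\E\sum_ap_a\ge0$, and \emph{Strongly Budget-Balanced (SBB)} if $\sum_ap_a=0$ at every profile.

\heading{Gains from Trade}
The GFT of a mechanism $M$ is $\gft(M)=\E\sum_at_ax_a$. The second-best benchmark $\opt$ is the supremum of $\gft(M)$ over IR, BIC, ex-ante WBB mechanisms.

\heading{Ironed Virtual Values}
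Fix an agent whose type $t$ has support $z_1<\dots<z_K$. Put $q_k=\Pr[t\ge z_k]$ and $q_{K+1}=0$. Let $R$ be the upper concave hull of the origin and the points $(q_k,z_kq_k)$. The \emph{ironed virtual value} $\varphi(z_k)$ is the slope of $R$ on $[q_{k+1},q_k]$. Since $R$ is concave, $\varphi$ is non-decreasing. In the notation of~\cite{BCWZ17}, $\varphi_i(b_i)=\tilde\varphi_i(b_i)$ for a buyer and $\varphi_j(-s_j)=-\tilde\tau_j(s_j)$ for a seller.

\heading{Finite and Infinite Supports}
As in~\cite{BCWZ17}, the body of the paper assumes finite supports. The theorems use this only through Lemma~\ref{lem:agent}, which Appendix~\ref{app:general} proves for every distribution with finite mean.

\section{An Upper Bound on the Optimal GFT}\label{sec:bound}

For an \emph{offering side} $P\in\{S,B\}$, give agent $a$ the \emph{score}
\[
w^P_a=\begin{cases}t_a&\text{if }a\in P,\\ \varphi_a(t_a)&\text{if }a\notin P.\end{cases}
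\]
The \emph{weight} of a matching is the total score of its agents. Let $W^P$ be the largest weight of a matching in $\F$. The goal of this section is the following bound.

\begin{theorem}\label{thm:bound}
$\opt\le\E[W^S]+\E[W^B]$.
\end{theorem}

We need one lemma about a single agent. It says that expected payment is at most expected ironed virtual value, with equality for the prices that our mechanisms will post.

\begin{lemma}\label{lem:agent}
Let $t$ be a type with support $T$ and ironed virtual value $\varphi$.
\begin{enumerate}
\item[(i)] If $x:T\to[0,1]$ and $p:T\to\mathbb R$ satisfy $zx(z)-p(z)\ge\max\{0,\,zx(z')-p(z')\}$ for all $z,z'\in T$, then $\E[p(t)]\le\E[\varphi(t)x(t)]$.
\item[(ii)] If $U$ is a nonempty set of the form $\{z\in T:\varphi(z)\ge c\}$ or $\{z\in T:\varphi(z)>c\}$, then $(\inf U)\cdot\Pr[t\in U]=\E\big[\varphi(t)\ind[t\in U]\big]$.
\end{enumerate}
\end{lemma}

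\begin{proof}
Summing the increments of $R$ gives
\begin{equation}\label{eq:hull}
z_k\Pr[t\ge z_k]\ \le\ R(q_k)\ =\ \E\big[\varphi(t)\ind[t\ge z_k]\big].
\end{equation}
If $z_k=\min U$, then $k=1$ or $\varphi(z_{k-1})<\varphi(z_k)$. So $q_k$ is an endpoint or a corner of the hull, and~\eqref{eq:hull} is an equality. This proves~(ii).

For~(i), let $d_k=x(z_k)-x(z_{k-1})$, with the convention $x(z_0)=p(z_0)=0$. The hypothesis for type $z_k$ gives $p(z_k)-p(z_{k-1})\le z_kd_k$. For $k\ge2$, the hypothesis for type $z_{k-1}$ bounds the same difference below by $z_{k-1}d_k$. Hence every $d_k\ge0$, and telescoping gives
\[
x(t)=\sum_kd_k\ind[t\ge z_k],\qquad p(t)\le\sum_kd_kz_k\ind[t\ge z_k].
\]
Take expectations and apply~\eqref{eq:hull} to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $M$ be IR, BIC and ex-ante WBB. Each agent's allocation and payment, averaged over the other agents' types, satisfy the hypothesis of Lemma~\ref{lem:agent}(i). Using budget balance and then the lemma,
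\[
\gft(M)\le\E\sum_a(t_ax_a+p_a)\le\E\sum_a\big(t_a+\varphi_a(t_a)\big)x_a=\E\sum_aw^S_ax_a+\E\sum_aw^B_ax_a .
\]
Since $M$ selects only feasible matchings, $\sum_aw^P_ax_a\le W^P$ for each $P$.
\end{proof}

\section{Bilateral Trading}\label{sec:bilateral}

We begin with one buyer and one seller who are allowed to trade. In the \emph{Seller-Offering Mechanism (SOM)}, the seller posts a price that maximizes her expected profit, and the buyer accepts if her value is at least that price. The \emph{Buyer-Offering Mechanism (BOM)} exchanges the roles. Both are IR, BIC and SBB, because each agent acts optimally, can avoid any loss, and transacts directly with the other.

\begin{theorem}\label{thm:bilateral}
$\gft(\mathrm{SOM})+\gft(\mathrm{BOM})\ge\opt$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the buyer's ironed virtual value. By Lemma~\ref{lem:agent}(ii), a seller of cost $s$ who posts the lowest type with $\varphi\ge s$ earns $\E_b[(\varphi(b)-s)^+]=\E[W^S\mid s]$. If there is no such type, this quantity is zero. Either way her optimal price earns at least as much. The buyer's utility is nonnegative, so $\gft(\mathrm{SOM})\ge\E[W^S]$. Symmetrically $\gft(\mathrm{BOM})\ge\E[W^B]$, and Theorem~\ref{thm:bound} applies.
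\end{proof}

\section{Double Auctions}\label{sec:double}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
GSOM and GBOM are DSIC, ex-post IR and ex-ante WBB, and
\[\gft(\mathrm{GSOM})+\gft(\mathrm{GBOM})\ge\opt.\]
In particular, the better of the two has GFT at least $\opt/2$.
\end{theorem}

In our notation the two mechanisms have a single definition.

\begin{definition}
The mechanism $M^P$ selects a matching in $\F$ of maximum weight under the scores $w^P$. Ties are broken by any deterministic rule that depends only on the scores, such as the lexicographic rule. Unmatched agents pay nothing. A matched agent $a$ pays the infimum of the reports in $T_a$ with which she would be matched, the other reports being fixed. Then $M^S$ is GSOM and $M^B$ is GBOM.
\end{definition}

Fix $P$ and write $w_a$ for $w_a^P$. The next lemma is the only place where the feasibility constraint needs to be downward-closed.

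\begin{lemma}\label{lem:critical}
Fix the reports of all agents other than $a$. There is a critical score $c\in\mathbb R\cup\{+\infty\}$ such that $a$ is matched if $w_a>c$ and unmatched if $w_a<c$. Whenever $a$ is matched to $a'$, we have $c\ge-w_{a'}$.
\end{lemma}

\begin{proof}
Let $W_0$ be the largest weight of a feasible matching that avoids $a$. Write the largest weight of one that covers $a$ as $w_a+W_1$, with $W_1=-\infty$ if there is none. Neither $W_0$ nor $W_1$ depends on $w_a$, so $c=W_0-W_1$ is a critical score. If the selected matching pairs $a$ with $a'$, deleting that pair leaves a feasible matching that avoids $a$ and has weight $W_1-w_{a'}$. Hence $W_0\ge W_1-w_{a'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Incentives.} Fix the reports of all agents other than $a$. By Lemma~\ref{lem:critical}, the set $U$ of reports with which $M^P$ matches $a$ is $\{w_a\ge c\}$ or $\{w_a>c\}$, according to how the tie at $c$ is broken. Her score is non-decreasing in her report, so either $U$ is empty or she faces the posted price $\inf U$. Thus $M^P$ is DSIC and ex-post IR. For $a\notin P$, Lemma~\ref{lem:agent}(ii) applies to $U$, and averaging over the other types gives
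\begin{equation}\label{eq:pay}
\E[p_a]=\E[w_ax_a]\qquad(a\notin P).
\end{equation}

\emph{Budget.} Consider a selected pair with $a\in P$ and $a'\notin P$. The score of $a$ is her report, so $p_a=\inf U\ge c\ge-w_{a'}$ by Lemma~\ref{lem:critical}. Summing over the selected pairs gives $\sum_{a\in P}p_a+\sum_{a\notin P}w_ax_a\ge0$ at every profile. By~\eqref{eq:pay}, $\E\sum_ap_a\ge0$.

\emph{Gains from trade.} For $a\in P$ we have $t_a=w_a$. For $a\notin P$, IR and~\eqref{eq:pay} give $\E[t_ax_a]\ge\E[p_a]=\E[w_ax_a]$. So $\gft(M^P)\ge\E\sum_aw_ax_a=\E[W^P]$. Add the two choices of $P$ and apply Theorem~\ref{thm:bound}.
\end{proof}

\section{From Ex-ante WBB to SBB}\label{sec:sbb}

It remains to balance the budget at every profile. As in~\cite{BN09}, one agent absorbs the realized surplus, and a transfer with a second agent cancels the effect on her incentives.

\begin{theorem}\label{thm:sbb}
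The payments of GSOM and of GBOM can be changed so that each becomes IR, BIC and SBB. The better of the two resulting mechanisms has GFT at least $\opt/2$.
\end{theorem}

\begin{proof}
Let $\Delta=\sum_ap_a$, so that $\E[\Delta]\ge0$. Fix a buyer $i$ and a seller $j$, put $\delta(t_j)=\E[\Delta\mid t_j]-\E[\Delta]$, and change just two payments:
\[
p_j'=p_j-\Delta+\delta(t_j),\qquad p_i'=p_i-\delta(t_j).
\]
The payments now sum to zero. Whatever $j$ reports, her expected payment falls by the constant $\E[\Delta]$. Whatever $i$ reports, her expected payment is unchanged, because $\delta(t_j)$ has mean zero and is independent of $t_i$. So IR and BIC are preserved. The allocation is the same, and Theorem~\ref{thm:main} gives the bound on GFT.
\end{proof}

\begin{remark}
With finite supports and nonnegative values and costs, one may also want buyers only to pay and sellers only to receive. The product formula of~\cite{BCWZ17} achieves this. First refund the constant $\E[\Delta]$ to one seller, so that the means $m_a=\E[p_a]$ sum to zero. Then charge each agent $a$ the amount $m_a\prod_{e:\,m_e\ne0}\E[p_e\mid t_e]/m_e$. These charges sum to zero. The factors are independent and nonnegative with mean one, so signs and interim payments are preserved.
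\end{remark}

\appendix
\section{Lemma~\ref{lem:agent} for Infinite Supports}\label{app:general}

This appendix is not needed for the finite-support model of~\cite{BCWZ17}. Let $t$ have any distribution with $\E|t|<\infty$, and let $T$ be its closed support. Virtual values in this generality go back to Monteiro and Svaiter~\cite{MS10}. We construct them from monopoly prices, in the spirit of~\cite{BR89}.

\heading{The Ironed Virtual Value}
Put $G(r)=\Pr[t\ge r]$ and $\pi(c)=\max_{r\ge c}(r-c)G(r)$, and let $r(c)$ be the least maximizer. It exists because the objective is upper semicontinuous and tends to zero as $r\to\infty$. The function $r(\cdot)$ is non-decreasing: a price that is strictly worse than a higher price stays strictly worse when the cost $c$ rises. Define
\[
\varphi(z)=\sup\{c:r(c)\le z\},\qquad\text{with }\sup\emptyset=-\infty.
\]
Then $\varphi$ is non-decreasing, $\varphi(z)\le z$, and, as subsets of $\mathbb R$,
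\begin{equation}\label{eq:levels}
\{\varphi>c\}=\bigcup_{y>c}[r(y),\infty),\qquad\{\varphi\ge c\}=\bigcap_{y<c}[r(y),\infty).
\end{equation}
In particular, $G(r(c))=\Pr[\varphi(t)>c]$ for all but countably many $c$. Since $\pi(c)=\sup_{r\in\mathbb R}(r-c)G(r)$, the function $\pi$ is convex and has subgradient $-G(r(c))$ at $c$. It also tends to zero as $c\to\infty$. Integrating,
\begin{equation}\label{eq:profit}
\pi(c)=\int_c^\infty\Pr[\varphi(t)>y]\,dy=\E[(\varphi(t)-c)^+].
\end{equation}
Dividing by $|c|$ and letting $c\to-\infty$ gives $\Pr[\varphi(t)>-\infty]\ge G(r)$ for every $r$. So $\varphi(t)$ is almost surely finite.

This $\varphi$ is the usual ironed virtual value. Indeed, if $R$ is the concave hull of the revenue curve, then $\pi(c)=\sup_q(R(q)-cq)=\int_0^1(R'(q)-c)^+dq$. By~\eqref{eq:profit}, $\varphi$ and $R'$ have the same distribution. Both are non-increasing in the quantile $q$, so they agree almost everywhere.

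\begin{proof}[Proof of Lemma~\ref{lem:agent}]
For~(ii), let $\theta=\inf U$, and note that $\theta\ge c$. By~\eqref{eq:profit}, the claim is equivalent to $(\theta-c)\Pr[t\in U]=\pi(c)$. The left side is at most $(\theta-c)G(\theta)\le\pi(c)$. For the reverse inequality, let $y\to c$ from the side indicated in~\eqref{eq:levels}. Then $G(r(y))\to\Pr[t\in U]$ and $\lim r(y)\le\theta$, so $\pi(c)=\lim\pi(y)\le(\theta-c)\Pr[t\in U]$.

For~(i), let $T'=\{z\in T:\varphi(z)>-\infty\}$. For $z\in T'$, monotonicity and~\eqref{eq:profit} with $c=\varphi(z)$ give
\[
\E\big[\varphi(t)\ind[t\ge z]\big]=\pi(c)+cG(z)\ge zG(z),
\]
which takes the place of~\eqref{eq:hull}. Given a finite set $Z\subseteq T'$, let $t^Z$ be $t$ rounded down to $Z$, with $x(t^Z)=p(t^Z)=0$ if $t<\min Z$. The telescoping argument of Section~\ref{sec:bound} shows that $x$ is non-decreasing and that $\E[p(t^Z)]\le\E[\varphi(t)x(t^Z)]$. The hypothesis gives $p(t)\le p(t^Z)+|t|\,(x(t)-x(t^Z))$. Therefore
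\[
\E[p(t)]\le\E[\varphi(t)x(t^Z)]+\E\big[|t|\,(x(t)-x(t^Z))\big].
\]
Let $Z$ increase to a countable dense subset of $T'$ that contains every atom. Then $x(t^Z)\uparrow x(t)$ almost surely, because only countably many points of $T'$ are discontinuities of $x$ or are isolated from the left. The last term vanishes by dominated convergence. The first term on the right tends to $\E[\varphi(t)x(t)]$, by monotone convergence for $\varphi^+(t)\le|t|$ and for $\varphi^-(t)$ separately.
\end{proof}

\heading{The Theorems}
Take mechanisms and tie-breaking rules to be measurable and competing mechanisms to have integrable payments, and set $(-\infty)\cdot0=0$. An agent with score $-\infty$ is never matched by $M^P$, since the empty matching has weight zero. Scores are at most types, so if $M^P$ matches $a$ to $a'$, Lemma~\ref{lem:critical} places both $p_a$ and $w_a$ in $[-t_{a'},t_a]$. Hence the payments and weights of $M^P$ are integrable. The optimal prices of Section~\ref{sec:bilateral} exist, as shown above. The proofs of Theorems~\ref{thm:bound}--\ref{thm:sbb} now apply unchanged.

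\end{document}
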